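\documentclass{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\newcommand{\cx}{{\mathbb C}}
\newcommand{\aff}{{\mathfrak{aff}}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Hom}{\operatorname{Hom}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Bi-Hamiltonian systems and Hilbert schemes]{Bi-Hamiltonian systems, families of Poisson structures, and Hilbert schemes of points}
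\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a nondegenerate holomorphic bi-Poisson manifold is locally a transverse Hilbert scheme on a possibly singular symplectic surface if and only if every member of its pencil has corank at most two. The same holds globally, with a stack in place of the surface. We also classify arbitrary germs of nondegenerate bi-Poisson structures by one-parameter families of Poisson structures, and we characterise the full Hilbert scheme of the plane.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a complex symplectic surface with a holomorphic function $\pi$. The subschemes of length $n$ which $\pi$ embeds into $\cx$ form the {\em transverse Hilbert scheme} $S^{[n]}_\pi$ of Atiyah and Hitchin \cite{AH}. It carries a symplectic Poisson structure $\Pi_1$ and a compatible Poisson structure $\Pi_2$, and the members $\lambda\Pi_1-\Pi_2$ of the pencil have corank at most two \cite[Proposition 2.4]{Bi}. Bielawski \cite[Theorem 2.8]{Bi} reconstructs the surface from a bi-Poisson manifold under two hypotheses: the coefficients of the Pfaffian of the pencil form a submersion to $\cx^n$, and the symplectic foliations of the degeneracy loci are simple. He suggests \cite[Remark 2.9]{Bi} that the second one can be dropped if stacks are allowed.
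\par
The idea of recovering the surface as a space of degenerate symplectic leaves goes back to Gelfand and Zakharevich \cite{GZ}, and the local reconstruction in the case of a smooth leaf space is essentially theirs. A related construction is given by Lora Lamia Donin \cite{LLD}. Local normal forms were found by Turiel \cite{Tur} at points where the Jordan type of the pencil is locally constant and its eigenvalues are constant or noncritical, and by Bolsinov, Konyaev and Matveev \cite{BKM} under the above submersion hypothesis. The description of the remaining singular points is raised as a problem in \cite[\S 2]{BKM}.
\par
The aim of this article is to remove both hypotheses. We show that the corank condition alone characterises transverse Hilbert schemes, provided that the surface may be singular and nonreduced (Theorem \ref{main}). Globally, the manifold admits a local isomorphism to the transverse Hilbert scheme of a symplectic stack. In particular, the statement suggested in \cite{Bi} is true. Neither singularities nor stacks can be avoided (Examples \ref{singular} and \ref{shear}). We also obtain an explicit normal form at every point satisfying the corank condition (Corollary \ref{normal}).
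\par
The method gives a result with no hypothesis on the corank either. We show that a germ of a nondegenerate bi-Poisson structure is determined by the transverse Poisson structures of the members of its pencil, regarded as a family depending on $\lambda$, and we determine which families occur (Theorem \ref{germs}). The germ is recovered from the family by a residue formula. Formulae of this kind are familiar from the work of Krichever and Phong \cite{KP}.
\par
In the last section we turn to the full Hilbert scheme $S^{[n]}$, with $\pi$ a submersion. By a theorem of Matviichuk, Pym and Schedler \cite{MPS}, the members of its pencil are locally modelled on the duals of the Lie algebras $\aff(k)$ of affine transformations. We prove the converse (Theorem \ref{full}). The setting of \cite{Bi} is the case $k=1$. We work throughout in the holomorphic category, and we do not treat the hyperk\"ahler part of \cite{Bi}.

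\section{Bi-Poisson structures and families of Poisson structures}

\subsection{Bi-Poisson structures\label{bi}}

We view a $2$-form $\omega$ as the map $v\mapsto \iota_v\omega$, and a bivector as a map in the opposite direction, with $(\partial_x\wedge\partial_y)^{-1}=dx\wedge dy$. Contour integrals are normalised by $\oint d\lambda/\lambda=1$.
\par
A {\em bi-Poisson manifold} will mean a complex manifold $M^{2n}$ with bivectors $\Pi_1,\Pi_2$, possibly proportional, such that $\Pi_1$ is nondegenerate and
$$Q_\lambda=\lambda\Pi_1-\Pi_2$$
is Poisson for every $\lambda\in\cx$. The {\em recursion operator} is $R=\Pi_2\Pi_1^{-1}$ \cite{MM}, and the {\em Pfaffian polynomial} is $\mu(\lambda,\cdot)=Q_\lambda^n/\Pi_1^n$. It is monic of degree $n$, and its square is the characteristic polynomial of $R$. We put
$$\Sigma=\{\mu=0\}\subset\cx\times M,$$
with its possibly nonreduced structure. This space is finite and flat of degree $n$ over $M$, and its fibre over $\lambda\in\cx$ is the degeneracy divisor $D_\lambda$ of $Q_\lambda$.
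\par
Let $\omega_0=\Pi_1^{-1}$ and $\omega_k=\omega_0(R^k\cdot,\cdot)$. For large $\lambda$ we have $Q_\lambda^{-1}=\sum_{k\geq 0}\omega_k\lambda^{-k-1}$, so that
\begin{equation}\label{moments}
\omega_k=\oint\lambda^kQ_\lambda^{-1}\,d\lambda ,
\end{equation}
where the contour encloses the eigenvalues of $R$. A nondegenerate bivector is Poisson exactly when its inverse is closed. Hence a bi-Poisson structure is the same as a symplectic form $\omega_0$ and an endomorphism $R$ such that all $\omega_k$ are closed $2$-forms. A map between bi-Poisson manifolds of equal dimension which preserves $\omega_0$ and $\omega_1$ is a local isomorphism.
\par
We need two standard splitting results. For the first one, cf.\ \cite{Tur}.

\begin{proposition}\label{product}
A germ $(M,m)$ of a bi-Poisson manifold is canonically a product of germs, one for each eigenvalue of $R_m$, whose recursion operators have only this eigenvalue at the base point.
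\end{proposition}
\begin{proof}
Integrate in \eqref{moments} around the $j$-th eigenvalue only. The resulting forms are closed and equal to $\omega_0(R^kE_j\cdot,\cdot)$, where $E_j$ is the spectral projector. Their common kernel $\ker E_j$ is therefore integrable, and they descend to its local leaf space $M_j$. The map $M\to\prod M_j$ is the required isomorphism.
\end{proof}

\begin{proposition}\label{split}
Suppose that $Q_{\lambda_0}$ has corank $2r$ at $m$. Near $(\lambda_0,m)$ there are coordinates $\lambda,x_1,\dots,x_{2r},a_i,b_i$ on $\cx\times M$ such that $x=0$ on $\cx\times\{m\}$ and
\begin{equation}\label{wein}
Q_\lambda=P_\lambda+\sum_{i=1}^{n-r}\partial_{a_i}\wedge\partial_{b_i},
\end{equation}
where $P_\lambda$ is a Poisson structure in the variables $x$, holomorphic in $\lambda$, with $P_{\lambda_0}(0)=0$. In particular $\mu$ is a unit times $\Pf P_\lambda(x)$.
\end{proposition}
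\begin{proof}
Apply Weinstein's splitting theorem \cite{Wein} to the Poisson structure on $\cx\times M$ defined by the $Q_\lambda$. Since $\lambda$ is a Casimir function and $d\lambda\neq0$, it can be taken as one of the transverse coordinates. Now subtract the Casimir function $x_i(\lambda,m)$ from each of the remaining transverse coordinates $x_i$.
\end{proof}

\subsection{Residues along paths\label{paths}}

\begin{definition}
A {\em Poisson family} of order $n\geq1$ is a germ of a holomorphic family $P_\lambda$, $\lambda\in(\cx,0)$, of Poisson structures on $(\cx^{2r},0)$, such that $P_0(0)=0$ and $\Pf P_\lambda(0)$ vanishes to order exactly $n$ at $\lambda=0$. An {\em isomorphism} from $P$ to $P'$ is a holomorphic family of germs of biholomorphisms $\phi_\lambda$ with $\phi_\lambda(0)=0$ and $\phi_{\lambda\ast}P_\lambda=P'_\lambda$.
\end{definition}

Let $P$ be a Poisson family of order $n$. By a {\em family of paths} we mean a germ of a manifold $(B,b_0)$ together with maps $\gamma_\lambda:(B,b_0)\to(\cx^{2r},0)$ depending holomorphically on $\lambda\in(\cx,0)$. Fix a small closed disc $\Delta$ around $0$. For $b$ near $b_0$ the matrix $A_b(\lambda)=P_\lambda(\gamma_\lambda(b))$ is invertible on $\partial\Delta$, and its determinant has $2n$ zeros in $\Delta$. Thus
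$$V_b=\sO(\Delta)^{2r}/A_b\,\sO(\Delta)^{2r}$$
has dimension $2n$. The formula
$$\langle v,w\rangle=\oint_{\partial\Delta}(A_b^{-1}v)(w)\,d\lambda$$
defines a skew form on $V_b$. It is nondegenerate, since $\langle v,\cdot\rangle=0$ means that $A_b^{-1}v$ has no poles. Define $\kappa_b:T_bB\to V_b$ by $\kappa_b(\xi)=[d\gamma_\lambda(\xi)]$. Then
\begin{equation}\label{residue}
\omega_k^\gamma=\oint_{\partial\Delta}\lambda^k\,\gamma_\lambda^\ast(P_\lambda^{-1})\,d\lambda=\langle\lambda^k\kappa(\cdot),\kappa(\cdot)\rangle
\end{equation}
is a closed holomorphic $2$-form on $B$. We call $\gamma$ a {\em chart} if $\kappa_{b_0}$ is an isomorphism. Charts exist: take $\gamma_\lambda(b)=\sum b_iv_i(\lambda)$, where the $v_i$ represent a basis of $V_{b_0}$.

\begin{proposition}\label{chart}
If $\gamma$ is a chart, then the $\omega^\gamma_k$ define a bi-Poisson structure on $(B,b_0)$, whose recursion operator corresponds under $\kappa_b$ to multiplication by $\lambda$ on $V_b$. Up to isomorphism, this germ $\sM(P)$ depends only on the isomorphism class of $P$.
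\end{proposition}
\begin{proof}
The form $\omega_0^\gamma$ is nondegenerate at $b_0$, hence nearby. Therefore $\kappa_b$ is injective, and so bijective. With $R=\kappa^{-1}\lambda\kappa$ we have $\omega_k^\gamma=\omega_0^\gamma(R^k\cdot,\cdot)$, and the first claim follows from \S\ref{bi}.
\par
An isomorphism of Poisson families takes charts to charts and preserves \eqref{residue}. It remains to compare two charts $\gamma,\gamma'$ for the same $P$. We identify their domains so that $\kappa_{b_0}=\kappa'_{b_0}$, and consider
$$\Gamma_\lambda(b,s)=(1-s)\gamma_\lambda(b)+s\gamma'_\lambda(b)$$
on a neighbourhood of $\{b_0\}\times[0,1]$ in $B\times\cx$. Its restriction to each slice $s=\mathrm{const}$ is a chart. Hence there is a unique holomorphic vector field $\xi$ with $ds(\xi)=1$ and $\iota_\xi\omega_0^\Gamma=0$, and it spans the kernel of $\kappa$. By \eqref{residue}, $\iota_\xi\omega_k^\Gamma=0$ for all $k$, so the flow of $\xi$ preserves these closed forms. As $\xi=\partial_s$ along $\{b_0\}\times[0,1]$, the flow for time $1$ is defined near $(b_0,0)$ and identifies the two germs.
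\end{proof}

Since $P_0(0)=0$, we have $V_{b_0}/\lambda V_{b_0}=\cx^{2r}$. Therefore, for any chart,
\begin{equation}\label{onto}
d\gamma_0:T_{b_0}B\to\cx^{2r}\ \text{ is surjective, with kernel }\im R_{b_0}.
\end{equation}

\subsection{Germs of bi-Poisson manifolds}

By Proposition \ref{product}, and after subtracting a multiple of $\Pi_1$ from $\Pi_2$, it is enough to classify germs with nilpotent $R_m$.

\begin{theorem}\label{germs}
The assignment $P\mapsto\sM(P)$ is a bijection between the isomorphism classes of
\begin{itemize}
\item[(a)] Poisson families of order $n$ on $\cx^{2r}$, and
\item[(b)] germs $(M^{2n},m)$ of bi-Poisson manifolds such that $R_m$ is nilpotent and $\dim\ker R_m=2r$.
\end{itemize}
Its inverse sends $(M,m)$ to the family $P$ in \eqref{wein}, with $\lambda_0=0$.
\end{theorem}
\begin{proof}
Proposition \ref{chart} and \eqref{onto} show that $\sM(P)$ is as in (b). Conversely, let $(M,m)$ be as in (b). Since $\mu(\lambda,m)=\lambda^n$, the family $P$ in \eqref{wein} has order $n$. The functions $\gamma_\lambda=x(\lambda,\cdot)$ form a family of paths parametrised by $M$, and
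\begin{equation}\label{polar}
Q_\lambda^{-1}=\gamma_\lambda^\ast(P_\lambda^{-1})+\sum da_i\wedge db_i .
\end{equation}
The last sum is holomorphic in $\lambda$, so \eqref{moments} gives $\omega_k^\gamma=\omega_k$. In particular $\omega_0^\gamma$ is nondegenerate, so $\gamma$ is a chart and $(M,m)\simeq\sM(P)$.
\par
It remains to prove injectivity. If $\sM(P)\simeq\sM(P')$, then $P$ and $P'$ have charts $\gamma,\gamma'$ on the same germ $(B,b_0)$ with $\omega_k^\gamma=\omega_k^{\gamma'}$ for all $k\geq0$. These forms are the negative Laurent coefficients of the two pull-backs on $\partial\Delta$. Hence
$$\beta_\lambda=\gamma_\lambda^\ast(P_\lambda^{-1})-\gamma_\lambda'^{\,\ast}(P_\lambda'^{\,-1})$$
is a family of closed $2$-forms which is holomorphic near $(0,b_0)$. Choose a submanifold $N$ through $b_0$ with tangent space complementary to $\im R_{b_0}$. By \eqref{onto}, the restrictions of $\gamma_\lambda$ and $\gamma'_\lambda$ to $N$ are germs of biholomorphisms preserving the base points. We may therefore assume that $P$ and $P'$ live on $N$ and satisfy $P^{-1}=P'^{\,-1}+\beta$.
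\par
We now use Moser's argument. Since $P'_0(b_0)=0$, the bivectors
$$P^s=(P'^{\,-1}+s\beta)^{-1}=(1+sP'\beta)^{-1}P',\qquad s\in[0,1],$$
are holomorphic near $(0,b_0)$. Write $\beta_\lambda=d\eta_\lambda$, with $\eta_\lambda$ holomorphic in $\lambda$ and $\eta_\lambda(b_0)=0$, and put $\xi^s=-P^s\eta$. Where $P^s$ is nondegenerate, $L_{\xi^s}(P^s)^{-1}=-\beta$. Thus $\partial_sP^s+L_{\xi^s}P^s=0$ on a dense set, and hence everywhere. The flow of $\xi^s$ fixes $b_0$ for each $\lambda$, and at $s=1$ it is an isomorphism from $P'$ to $P$.
\end{proof}

\begin{remark}
The theorem reduces the local theory of bi-Poisson manifolds to that of Poisson structures with a parameter; it does not classify the latter. For $r=1$ the Jacobi identity is vacuous, and a Poisson family is just $f(\lambda,x,y)\,\partial_x\wedge\partial_y$, where $f$ is any function such that $f(\lambda,0,0)$ has order $n$.
\end{remark}

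\section{Transverse Hilbert schemes on singular surfaces and stacks}

\subsection{Singular symplectic surfaces}

By a {\em symplectic surface} we shall mean a Gorenstein complex space $S$ of pure dimension $2$, not necessarily reduced, with a trivialisation $\sigma$ of its dualising sheaf. For smooth $S$ this is the usual notion. The basic example is
\begin{equation}\label{hyp}
S=\{f(\lambda,x,y)=0\}\subset\cx^3,\qquad \sigma=\Res\frac{d\lambda\wedge dx\wedge dy}{f},\qquad \pi=\lambda.
\end{equation}

\begin{definition}
Let $\pi$ be a holomorphic function on a symplectic surface $S$. The {\em transverse Hilbert scheme} $S^{[n]}_\pi$ is the open subspace of the Douady space consisting of those $Z\subset S$ of length $n$ for which $\pi|_Z$ is an embedding and the ideal $I_Z$ is locally generated by two functions.
\end{definition}

The last condition is automatic if $S$ is smooth. The Zariski tangent space at $Z$ is $\Hom(I_Z,\sO_Z)$, which is a free $\sO_Z$-module of rank $2$. If $x,y$ generate $I_Z$ near its support, we define
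\begin{equation}\label{groth}
\omega_k(v,w)=\Res_Z\begin{bmatrix}\pi^k\bigl(v(x)w(y)-v(y)w(x)\bigr)\sigma\\ x,\ y\end{bmatrix}.
\end{equation}
This is a Grothendieck residue, and the transformation law for residues shows that it does not depend on the generators.

\begin{proposition}\label{hilb}
The space $S^{[n]}_\pi$ is smooth of dimension $2n$, and the forms \eqref{groth} make it a bi-Poisson manifold whose recursion operator is multiplication by $\pi$. If $Z$ is supported at a single point, where $\pi=0$, then near this point $S$ has the form \eqref{hyp} with $Z=\{x=y=0\}$, and
$$(S^{[n]}_\pi,Z)\simeq\sM(f\,\partial_x\wedge\partial_y).$$
\end{proposition}
\begin{proof}
The germ at $Z$ is a product over the points of the support, so it suffices to consider $Z$ as in the second statement. Let $I_Z=(x,y)$. As $\sO_Z=\cx[\pi]/(\pi^n)$, the functions $\pi,x,y$ generate the maximal ideal and embed the germ of $S$ into $\cx^3$. The image is Cohen--Macaulay of dimension $2$, hence a hypersurface $f=0$, and $f(\lambda,0,0)$ has order $n$. After multiplying $f$ by a unit we have \eqref{hyp}.
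\par
Let $\gamma=(X,Y)$ be any family of paths for $P=f\,\partial_x\wedge\partial_y$. The subspaces
\begin{equation}\label{Zb}
Z_b=\{x=X(\lambda,b),\ y=Y(\lambda,b)\}\subset S
\end{equation}
are isomorphic to $\{f(\lambda,X,Y)=0\}\subset\Delta$. By the Weierstrass preparation theorem they form a flat family, and so define a map $B\to S^{[n]}_\pi$. Its differential is, up to sign, $\kappa_b:T_bB\to V_b=\sO_{Z_b}^2$. The pull-back of \eqref{groth} is a residue in $\cx^3$ with denominators $f,\ x-X,\ y-Y$, which equals
\begin{equation}\label{XY}
\oint\frac{\lambda^k\,dX\wedge dY}{f(\lambda,X,Y)}\,d\lambda=\omega_k^\gamma .
\end{equation}
Here $dX$ and $dY$ are differentials along $B$. If $\gamma$ is a chart, we have a map from a smooth germ which is bijective on Zariski tangent spaces. Such a map is an isomorphism of germs, and Proposition \ref{chart} finishes the proof.
\end{proof}

For smooth $S$ and reduced $Z$, formula \eqref{groth} is the sum of $\pi^k\sigma$ over the points of $Z$. We therefore recover the structures of Beauville \cite{Beau} and Bottacin \cite{Bot} used in \cite{Bi}.

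\subsection{Symplectic stacks}

A point of $S^{[n]}_\pi$ is an effective divisor of degree $n$ in $\cx$ together with a section of $\pi$ over it, whose image is locally cut out by two equations (cf.\ \cite[\S2]{BF}). This description, and the charts \eqref{Zb}, make sense for non-Hausdorff $S$. A local isomorphism $S'\to S$ preserving $\sigma$ and $\pi$ induces a local isomorphism of the transverse Hilbert schemes, which is surjective if $S'\to S$ is. Fibre products of such maps are taken to fibre products.

\begin{definition}
A {\em symplectic stack} $\sS$ over $\cx$ is the quotient of a symplectic surface $S$, equipped with a function $\pi$, by an \'etale groupoid $G\rightrightarrows S$ preserving $\sigma$ and $\pi$. The space $G$ need not be Hausdorff. The {\em transverse Hilbert scheme} $\sS^{[n]}_\pi$ is the quotient of the bi-Poisson manifold $S^{[n]}_\pi$ by the \'etale groupoid $G^{[n]}_\pi$.
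\end{definition}

By the preceding observations, $\sS^{[n]}_\pi$ does not depend on the presentation of $\sS$. A {\em local isomorphism} $M\to\sS^{[n]}_\pi$ is given by an open cover $\{U_i\}$ of $M$, local isomorphisms $\Phi_i:U_i\to S^{[n]}_\pi$, and a holomorphic cocycle $U_i\cap U_j\to G^{[n]}_\pi$ of arrows from $\Phi_i$ to $\Phi_j$.

\subsection{Pencils of corank at most two}

The Jordan blocks of $R$ come in equal pairs. Hence all $Q_\lambda$ have corank at most $2$ at a point exactly when $\mu$ is the minimal polynomial of $R$ there. Suppose that this holds everywhere. Then $\Sigma$ is covered by product coordinate neighbourhoods as in Proposition \ref{split}, indexed by $c$, in which $P_\lambda=f_c\,\partial_x\wedge\partial_y$. In such a neighbourhood $\Sigma$ is the product $\Sigma_c$ of a surface $S_c$ of the form \eqref{hyp} and a polydisc of dimension $2n-2$. We write
$$F_c=(\lambda,x,y):\Sigma_c\to S_c$$
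for the projection. Its fibres are open subsets of symplectic leaves of the $Q_\lambda$.

\begin{proposition}\label{transition}
For $t\in\Sigma_c\cap\Sigma_e$ there is a unique isomorphism of germs $g_{ec}(t):(S_c,F_c(t))\to(S_e,F_e(t))$ such that $F_e=g_{ec}(t)\circ F_c$ near $t$. It preserves $\pi$ and $\sigma$.
\end{proposition}
\begin{proof}
Modulo $f_c$, the Hamiltonian vector fields of \eqref{wein} generate the $\sO_\Sigma$-module spanned by the $\partial_{a_i}$ and $\partial_{b_i}$. Therefore $F_c^{-1}\sO_{S_c}$ is the subsheaf of $\sO_\Sigma$ annihilated by all Hamiltonian vector fields. This description does not involve $c$, which gives the existence and uniqueness of $g_{ec}(t)$. Clearly $\pi$ is preserved.
\par
Let $N\subset\cx\times M$ be a $3$-dimensional submanifold through $t$, transverse to the leaf. Both coordinate triples $(\lambda,x,y)$ restrict to coordinates on $N$, and they identify $\Sigma\cap N$ with $S_c$ and with $S_e$. By \eqref{polar}, the meromorphic $3$-form $d\lambda\wedge Q_\lambda^{-1}$ on $N$ differs by a holomorphic form from $d\lambda\wedge dx\wedge dy/f_c$, and likewise for $e$. Its residue is thus equal to both $\sigma_c$ and $\sigma_e$.
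\end{proof}

Let $S=\bigsqcup S_c$, and let $G$ be the groupoid of germs generated by the $g_{ec}(t)$, with the sheaf topology. This is the holonomy groupoid of the foliation of $\Sigma$ by symplectic leaves. It is \'etale and defines a symplectic stack, which we call the {\em leaf stack} of $M$. We say that the foliation of $\Sigma$ is {\em simple} if there is a surjective holomorphic map from $\Sigma$ to a complex space which has connected fibres and is, on each $\Sigma_c$, the composite of $F_c$ with a local biholomorphism.

\begin{theorem}\label{main}
The following conditions on a bi-Poisson manifold $M^{2n}$ are equivalent:
\begin{itemize}
\item[(i)] $\lambda\Pi_1-\Pi_2$ has rank at least $2n-2$ at every point, for every $\lambda\in\cx$;
\item[(ii)] every point of $M$ has a neighbourhood isomorphic to an open subset of a transverse Hilbert scheme on a symplectic surface;
\item[(iii)] there exist a symplectic stack $\sS$ over $\cx$ and a local isomorphism $\Phi:M\to\sS^{[n]}_\pi$.
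\end{itemize}
In (iii) one can take the leaf stack of $M$. If the foliation of $\Sigma$ is simple, one can take its leaf space, which is then a symplectic surface.
\end{theorem}
\begin{proof}
Clearly (iii) implies (ii). Condition (ii) implies (i), since the tangent space at $Z$ is a free module of rank $2$ over $\sO_Z$, which is a quotient of $\cx[\pi]$.
\par
Assume (i), and let $S$ and $G$ be as above. The map $\Sigma\to M$ is finite. We can therefore cover $M$ by open sets $U_i$ such that $\Sigma|_{U_i}$ is a disjoint union of open pieces, each contained in a chosen $\Sigma_c$. The $F_c$ combine to a map $\Sigma|_{U_i}\to S$ over $\cx$. For $m\in U_i$ let $\Phi_i(m)\subset S$ be the image of the fibre of $\Sigma$ over $m$.
\par
To study $\Phi_i$ near a point $m$, consider a root $\lambda_j$ of $\mu(\cdot,m)$ and the chosen coordinates around $(\lambda_j,m)$. After subtracting functions of $\lambda$ from $x$ and $y$, the pair $(x(\lambda,\cdot),y(\lambda,\cdot))$ is a family of paths centred at $\lambda_j$, with base $(M,m)$. Since $\Sigma$ is defined by $f_c$, the part of $\Phi_i$ near $\lambda_j$ is precisely the family \eqref{Zb}. Thus $\Phi_i$ is a holomorphic map to $S^{[n]}_\pi$. Formulae \eqref{XY}, \eqref{polar} and \eqref{moments} give
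$$\Phi_i^\ast\omega_k=\sum_j\oint_{\lambda_j}\lambda^kQ_\lambda^{-1}\,d\lambda=\omega_k .$$
Hence $\Phi_i$ is a local isomorphism.
\par
Over $U_i\cap U_j$ the germs $g_{ec}(t)$ define a holomorphic map from $\Sigma$ to $G$ over $\cx$. Restricting it to the fibres of $\Sigma\to M$, we obtain a holomorphic map $U_i\cap U_j\to G^{[n]}_\pi$ with source $\Phi_i$ and target $\Phi_j$. These maps form a cocycle, by the uniqueness in Proposition \ref{transition}. This proves (iii).
\par
Finally, suppose that the foliation is simple, with leaf space $S'$. Each $t\in\Sigma$ determines germs of $\pi$ and $\sigma$ at its image in $S'$. By Proposition \ref{transition} they are locally constant along the connected fibres, so they are well defined on $S'$. Applying the same argument to the single map $\Sigma\to S'$ gives $\Phi:M\to S'^{\,[n]}_\pi$.
\end{proof}

The theorems on smooth surfaces are special cases. Let $p:M\to\cx^n$ be given by the coefficients of $\mu$, and recall that $Q_\lambda$ is {\em log-symplectic} if $0$ is a regular value of $\mu(\lambda,\cdot)$.

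\begin{corollary}\label{smooth}
Let $M$ be a bi-Poisson manifold.
\begin{itemize}
\item[(a)] Conditions (ii) and (iii) hold with a smooth surface or stack if and only if $\Sigma$ is smooth.
\item[(b)] They hold with a smooth surface or stack, and with $\pi$ a submersion, if and only if every $Q_\lambda$ is log-symplectic, and also if and only if $p$ is a submersion.
\end{itemize}
\end{corollary}
\begin{proof}
At a point of corank $2r$ the function $\mu$ vanishes to order at least $r$, by Proposition \ref{split}. Hence smoothness of $\Sigma$ implies (i). Locally, and over $\cx$, the space $\Sigma$ is the product of a polydisc and the surface. For the leaf stack this holds by construction, and for an arbitrary $S^{[n]}_\pi$ by \eqref{Zb} and \eqref{onto}. This proves (a), and also the first equivalence in (b), since all $Q_\lambda$ are log-symplectic exactly when $\Sigma$ is smooth and $\Sigma\to\cx$ is a submersion.
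\par
If $p$ is a submersion, then $\mu(\lambda,\cdot)$ has no critical points. Conversely, if $\pi$ is a submersion, then its local sections show that $Z\mapsto\pi(Z)$ is a submersion, and this map is $p$.
\end{proof}

Part (b) contains the statement suggested in \cite[Remark 2.9]{Bi}.

\subsection{Normal forms and examples}

\begin{corollary}\label{normal}
Suppose that $R_m$ is nilpotent with $2$-dimensional kernel. Then there are coordinates $X_j,Y_j$, $0\leq j<n$, centred at $m$, and germs $c_1,\dots,c_n$ of functions vanishing at $0\in\cx^2$, such that
$$\omega_k=\oint\frac{\lambda^k\,dX\wedge dY}{\lambda^n+c_1(X,Y)\lambda^{n-1}+\dots+c_n(X,Y)}\,d\lambda,$$
where $X=\sum X_j\lambda^j$ and $Y=\sum Y_j\lambda^j$. Every choice of the $c_i$ occurs. Two choices give isomorphic germs if and only if the corresponding surfaces \eqref{hyp}, with $f=\lambda^n+\sum c_i\lambda^{n-i}$, are related by an isomorphism of germs preserving $\pi$, $\sigma$ and $Z=\{x=y=0\}$.
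\end{corollary}
\begin{proof}
By Theorem \ref{germs}, $(M,m)\simeq\sM(f\,\partial_x\wedge\partial_y)$ for some $f$, and polynomials $(X,Y)$ of degree less than $n$ form a chart. We show that $f$ can be made a Weierstrass polynomial. Let $H$ be the Banach algebra of bounded holomorphic functions on the interior of $\Delta$. For small $\phi\in H$ and $y\in\cx$ write
$$f(\lambda,\phi(\lambda),y)=E(\phi,y)\,W(\phi,y),$$
where $E$ is a unit of $H$ and $W$ is a monic polynomial of degree $n$ with roots near $0$. Both factors are holomorphic in $(\phi,y)$, since the power sums of these roots are contour integrals. Let $\phi(\xi,y)$ solve the ordinary differential equation $\partial_\xi\phi=E(\phi,y)$ in $H$, with $\phi(0,y)=0$. The change of coordinates $x=\phi(\xi,y)(\lambda)$ fixes the origin for all $\lambda$, and turns $dx\wedge dy/f$ into $d\xi\wedge dy/W(\phi(\xi,y),y)$, as required.
\par
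An isomorphism of Poisson families induces an isomorphism of the surfaces preserving $\pi,\sigma,Z$. The last statement therefore follows from Theorem \ref{germs} and Proposition \ref{hilb}.
\end{proof}

\begin{example}\label{singular}
The function $f=\lambda^n-x$ gives the case in which $p$ is a submersion, treated in \cite{Bi,BKM}. The nonreduced surface $f=\lambda^n$ gives a constant pencil with two Jordan blocks of size $n$. For $f=\lambda^2-xy$ we obtain a bi-Poisson $4$-fold satisfying (i), whose recursion operator is generically diagonalisable. Its $\Sigma$ is singular, so by Corollary \ref{smooth} it is not locally a transverse Hilbert scheme on any smooth surface.
\end{example}

\begin{example}\label{shear}
Let $\Delta_1,\Delta_2\subset\cx$ be disjoint open discs with $0\in\Delta_1$. Equip $\Delta_1\times\cx\times\Delta_2\times\cx$ with the forms $\omega_k=\sum_i z_i^k\,dz_i\wedge du_i$, and let $M$ be its quotient by the free action of $\mathbb Z$ generated by
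$$(z_1,u_1,z_2,u_2)\longmapsto(z_1,u_1+z_1,z_2,u_2+1).$$
Then $p$ is a submersion. The symplectic foliation of each nonempty $D_\lambda$ is simple: its leaf space is $\cx/\lambda\mathbb Z$ for $\lambda\in\Delta_1$, and $\cx/\mathbb Z$ for $\lambda\in\Delta_2$.
\par
Nevertheless, there is no local isomorphism $\Phi:M\to S^{[2]}_\pi$ with $S$ a surface. Indeed, the point of $\Phi(m)$ lying over $z_1$ would be constant along the $z_2$-eigenspaces of $R$. It would define a local biholomorphism $\phi:\Delta_1\times\cx\to S$ with $\phi(z,u+z)=\phi(z,u)$, and such a map is not injective near the origin. Thus stacks are needed even when every $D_\lambda$ has a simple foliation. In particular, the simplicity hypothesis of \cite[Theorem 2.8]{Bi} has to be imposed on the foliation of all of $\Sigma$, which is what the proof there uses.
\end{example}

\section{The full Hilbert scheme}

Let $S$ be a smooth symplectic surface and $\pi$ a submersion. The full Hilbert scheme $S^{[n]}$ is bi-Poisson, with $Q_\lambda$ induced by $(\lambda-\pi)\sigma^{-1}$ \cite{Bot,Bi}. By Darboux's theorem it is locally isomorphic to $(\cx^2)^{[n]}$, where $\sigma=dz\wedge du$ and $\pi=z$.

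\subsection{Poisson structures of affine type}

\begin{definition}
A Poisson manifold is of {\em affine type} if its transverse Poisson structure at each point is isomorphic to that of $\aff(k)^\ast$ at some point, for some $k$. Here $\aff(k)=\mathfrak{gl}_k(\cx)\ltimes\cx^k$.
\end{definition}

Let $(N,P)$ be generically symplectic, let $h$ be its Pfaffian with respect to a local volume form, and let $D=\{h=0\}$. The modular vector field is $\chi(a)=\operatorname{div}(P\,da)$. Changing the volume form changes it by a Hamiltonian field. Hamiltonian flows preserve the top power of $P$, and so
\begin{equation}\label{modular}
(P\eta)(h)=\eta(\chi)\,h\quad\text{for every $1$-form $\eta$.}
\end{equation}
Near a point of $D$ where $dh\neq0$ we have $P^{-1}=\alpha\wedge dh/h+\beta$ with $\alpha,\beta$ holomorphic. The restriction of $\alpha$ to $D$, which we again denote by $\alpha$, is closed and canonical \cite{GMP}. The local model $x\,\partial_x\wedge\partial_y$ shows that it is determined by the conditions that it vanishes on the leaves and that $\alpha(\chi)=-1$.

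\begin{proposition}\label{affine}
Let $(N,P)$ be of affine type, and let $\nu:\tilde D\to D$ be the normalisation. Then:
\begin{itemize}
\item[(a)] $D$ is reduced, and outside an analytic subset of codimension at least $2$ in $D$ it is smooth or consists of two transverse smooth branches;
\item[(b)] at no point of $D$ does $\chi$ belong to the image of $P$;
\item[(c)] $\tilde D$ is Cohen--Macaulay, and its smooth locus has trivial local fundamental group at every point of $\tilde D$;
\item[(d)] for each $q\in D$ there is a holomorphic function $u$ near $\nu^{-1}(q)$ such that $du=\alpha$ and $(\nu_\ast\sO_{\tilde D})_q=\sO_{D,q}[u]$.
\end{itemize}
\end{proposition}
\begin{proof}
The statements are local and are not affected by adding or removing a symplectic factor. We may therefore take $N=\aff(k)^\ast$. Its points are pairs $(A,v)$ of a $k\times k$ matrix and a vector. The coadjoint action is generated by changes of basis and by the maps $(A,v)\mapsto(A+v\otimes w,v)$, with $w$ a covector. The modular field of a constant volume form is the trace of the adjoint representation, so $\chi=\pm(1,0)$.
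\par
Let $L=\cx[A]v$, and let $\bar A$ be the operator induced on $\cx^k/L$. Its characteristic polynomial is constant along the leaves. Let $N_j$ be the set of pairs for which $L$ has codimension $j$. Choosing first $L$, then $A$, and then $v$, we see that $N_j$ is irreducible of codimension $j$, and that $A$ has distinct eigenvalues at its general point. For $j\geq1$ the trace of $\bar A$ is a function on $N_j$ which is constant along leaves and has derivative $\pm j$ along $\chi$. This proves (b).
\par
The complement of $N_0$ is the zero set of $\delta=\det(v,Av,\dots,A^{k-1}v)$. Where $A$ has distinct eigenvalues, $\delta$ is a unit times the product of the components of $v$ in an eigenbasis. Hence $\delta$ is irreducible, and its zero set has two transverse branches at the general point of $N_2$. Putting $A$ in companion form shows that $N_0$ is a single orbit. Thus $h$ is nonzero and divisible by $\delta$. Both have degree $k(k+1)/2$, so they are proportional.
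\par
Let $C_k$ be the cone of $k\times(k+1)$ matrices of rank less than $k$. It is normal and Cohen--Macaulay, its ideal is generated by the maximal minors, and its smooth locus consists of the matrices of rank $k-1$ \cite{BV}. Put
$$\tilde D=\{(A,v,u);\ (u-A\mid v)\in C_k\}\simeq C_k\times\cx .$$
The projection $\tilde D\to N$ is finite. Its fibre over $(A,v)$ is defined by the Fitting ideal of the $\cx[u]$-module $\cx^k/L$, that is, by the characteristic polynomial of $\bar A$. Over $N_1$ the fibre is a reduced point, at which $\tilde D$ is smooth. Hence $D$ is smooth along $N_1$, which completes (a), and $\tilde D$ is the normalisation of $D$. On $N_1$ the function $u$ is constant along leaves and $du(\chi)=\pm1$. So $\alpha=\pm du$, and (d) follows.
\par
Finally, $\tilde D$ is locally a product of a smooth space and some $C_j$ near its vertex. The smooth locus of $C_j$ is a bundle over $\mathbb P^{j-1}$, whose fibre is the space of surjections $\cx^{j+1}\to\cx^{j-1}$. This fibre is the complement of an analytic subset of codimension at least $3$ in a vector space. The smooth locus is therefore simply connected, and (c) follows because $C_j$ is a cone.
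\end{proof}

\subsection{Pencils of affine type}

\begin{theorem}\label{full}
A bi-Poisson manifold $M^{2n}$ is locally isomorphic to $(\cx^2)^{[n]}$ if and only if $\lambda\Pi_1-\Pi_2$ is of affine type for every $\lambda\in\cx$.
\end{theorem}
\begin{proof}
The necessity is due to Matviichuk, Pym and Schedler. It suffices to consider the Poisson structure induced by $z\,\partial_z\wedge\partial_u$. By \cite[Theorem 1.2]{MPS}, its germ at the ideal $\fm^k$ in $(\cx^2)^{[k(k+1)/2]}$, where $\fm=(z,u)$, is isomorphic to the germ of $\aff(k)^\ast$ at $0$. Given any $Z$ of length $n$, take $k\geq n$. Add general points off the line $z=0$ until the polynomials of degree less than $k$ map bijectively onto the structure sheaf. This does not change the transverse Poisson structure. The dilations of the new subscheme by $t$ tend to $\fm^k$ as $t\to0$. Dilations multiply the bivector by a constant, and this preserves affine type.
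\par
Suppose now that all $Q_\lambda$ are of affine type. Then $\Sigma$ is reduced, since its fibres are. Let $\tilde\Sigma$ be its normalisation. We shall find a function $u$ such that $(\lambda,u)$ embeds $\tilde\Sigma$ as a flat family of subschemes of $\cx^2$. Fix $m\in M$ and an eigenvalue of $R_m$, which we may take to be $0$. Put $D=D_0$, and let $u_0$ be the function given by Proposition \ref{affine}(d) at $m$. Near $m$, choose an analytic subset $W\subset D$ of codimension at least $2$ in $D$ such that, outside $W$, the divisor $D$ is smooth or has two transverse branches, and the rank of $Q_0$ is locally constant along the double locus $K$.

\smallskip\noindent{\em Step 1: the double locus persists.}
Near a point of $K\setminus W$, the Morse lemma with parameters gives coordinates $\lambda,x_1,x_2,y_1,\dots,y_{2n-2}$ on $\cx\times M$ in which
$$\mu=x_1x_2+g(\lambda,y),\qquad g(0,y)=0,\qquad K=\{\lambda=x_1=x_2=0\}.$$
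The kernel of $Q_0$ is a vector bundle along $K$. By Proposition \ref{affine}(b) there is a local $1$-form $\eta$ on $M$ with $Q_0\eta=0$ along $K$ and $\eta(\chi)\neq0$. Put $\xi=Q_\lambda\eta$. By \eqref{modular}, $\xi(\mu)=\varepsilon\mu$ for a unit $\varepsilon$. Setting $x_1=x_2=0$ we obtain
$$\sum_j\xi(y_j)\frac{\partial g}{\partial y_j}=\varepsilon g ,$$
where each coefficient $\xi(y_j)$ is divisible by $\lambda$. If $\lambda^l$ divides $g$, it follows that $\lambda^{l+1}$ does too. Hence $g=0$.
\par
Consequently, over a neighbourhood of $D\setminus W$, the space $\tilde\Sigma$ is smooth, $\lambda$ is a submersion on it, and its fibres are the normalisations of the $D_\lambda$. The forms $\alpha$ of the $Q_\lambda$ define a closed relative $1$-form on it, holomorphic away from the double locus. On the branch $x_1=0$, expand this form in a Laurent series in $x_2$. The negative coefficients vanish for each $\lambda$, by Proposition \ref{affine}(d) applied to $Q_\lambda$. The same holds on the other branch, so $\alpha$ is holomorphic across the double locus.

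\smallskip\noindent{\em Step 2: a primitive of $\alpha$.}
Let $\tilde D^\circ=\tilde D\setminus\nu^{-1}(W)$. Along $\tilde D^\circ$, the germs of functions on $\tilde\Sigma$ with relative differential $\alpha$ form a torsor under the constant sheaf with stalk $\cx\{\lambda\}$. Removing an analytic subset of codimension at least $2$ from a manifold does not change its fundamental group. By Proposition \ref{affine}(c), the torsor is therefore trivial near $\nu^{-1}(m)$. After shrinking $M$, we obtain a primitive $u$ of $\alpha$ on a neighbourhood of $\tilde D^\circ$ in $\tilde\Sigma$, which we normalise to restrict to $u_0$.
\par
We claim that $u$ extends to a neighbourhood of the points over $(0,m)$. We may assume that $m\in W$. Choose a local projection $M\to\cx^{2n-1}$ which is finite on $D$ and sends $m$ to $0$. Together with $\lambda$ it defines a finite map $\rho$ from $\tilde\Sigma$, restricted to a neighbourhood of $(0,m)$, onto a neighbourhood of $0$ in $\cx\times\cx^{2n-1}$. Since $\tilde\Sigma$ is normal of pure dimension $2n$, the sheaf $\rho_\ast\sO_{\tilde\Sigma}$ is reflexive. Near $0$ it is therefore the kernel of a map of free sheaves.
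\par
A general $2$-plane through $0$ in $\{0\}\times\cx^{2n-1}$ meets the image of $W$ locally only at $0$. Thus $u$ is a section of $\rho_\ast\sO_{\tilde\Sigma}$ on a neighbourhood of a small $3$-sphere in this plane. By Hartogs' theorem with parameters, this section extends to a connected neighbourhood of the ball bounded by the sphere. Over this neighbourhood, every irreducible component of $\tilde\Sigma$ or $\tilde D$ has points lying near the sphere. By the identity theorem, the extension is still a primitive of $\alpha$ and still restricts to $u_0$.

\smallskip\noindent{\em Step 3: flatness.}
Let $\sB$ be the normalisation of $\sO_{\Sigma,(0,m)}$, and $\sB_0$ that of $\sO_{D,m}$. As $\sB$ is normal and $\lambda$ is not a zero divisor, $\sB/\lambda\sB$ has no embedded primes. It is finite over $\sO_{D,m}$ and agrees with it generically, since $\Sigma$ is smooth at the smooth points of $D$. Hence $\sB/\lambda\sB\subset\sB_0$. This subring contains $u_0$, so it equals $\sB_0=\sO_{D,m}[u_0]$. It follows that $\sB$ is Cohen--Macaulay and, by Nakayama's lemma, that $\sB=\sO_{\Sigma,(0,m)}[u]$.
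\par
We do this for every eigenvalue of $R_m$. Over a neighbourhood $U$ of $m$, the space $\tilde\Sigma$ is then finite and flat of degree $n$, and $(\lambda,u)$ embeds it into $\cx^2\times U$. This defines a holomorphic map $\Phi:U\to(\cx^2)^{[n]}$.

\smallskip\noindent{\em Step 4: the forms.}
On a dense open subset of $U$ the roots $z_i$ of $\mu$ are distinct and $dz_i\neq0$, because $\Sigma$ is reduced and no $D_\lambda$ has interior points. There $\Phi=\{(z_i,u_i)\}$, where $u_i$ is the value of $u$ on the $i$-th sheet, and $du_i$ restricts to $\alpha$ on each hypersurface $z_i=\lambda$. The formula $Q_\lambda^{-1}=\alpha\wedge d\mu/\mu+\beta$ shows that the residue of $Q_\lambda^{-1}$ at its simple pole $\lambda=z_i$ is $dz_i\wedge du_i$. By \eqref{moments},
$$\omega_k=\sum_i z_i^k\,dz_i\wedge du_i .$$
The right-hand side is the pull-back under $\Phi$ of the corresponding form on $(\cx^2)^{[n]}$. The equality extends to $U$ by continuity, so $\Phi$ is a local isomorphism.
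\end{proof}

\begin{example}
It is not enough to impose the condition at the eigenvalues of $R_m$. On $\cx^4$ consider
$$Q_\lambda=\sum_{i=1}^2(\lambda-x_i)\,\partial_{x_i}\wedge\partial_{y_i}+\lambda\,\partial_{y_1}\wedge\partial_{y_2}.$$
The only eigenvalue at the origin is $0$. The structure $Q_0$ is of affine type, since it is the Poisson structure of $(\cx^2)^{[2]}$ near two distinct points of the line $z=0$. For $\lambda\neq0$, however, $\alpha$ has a pole along $x_1=x_2=\lambda$, so Proposition \ref{affine}(d) fails. The germ at the origin is therefore not a germ of $(\cx^2)^{[2]}$.
\end{example}

\begin{remark}
If $\pi$ has critical points, the germs of $S^{[n]}$ at non-transverse subschemes are still covered by Theorem \ref{germs}. We do not have a criterion like Theorem \ref{full} which singles them out.
\end{remark}

\end{document}
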